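\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\DeclareMathOperator{\Stiel}{Stiel}
\DeclareMathOperator{\CF}{CF}

\title[Thue-Morse and period-doubling continued fractions]
{A short proof of the algebraicity of Thue-Morse and period-doubling
continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $2$, the $(a,b)$-Thue-Morse continued fraction is an explicit
M\"obius transform of the $(ab+a+b,\,ab)$-period-doubling continued fraction,
and the Thue-Morse Stieltjes continued fraction is an affine transform of
another period-doubling continued fraction. From this we obtain a short proof
that all three are algebraic of degree exactly $4$, together with their minimal
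polynomials, for every choice of the letters.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A power series over $\mathbb{F}_q$ is algebraic exactly when its coefficients
form a $q$-automatic sequence \cite{CKMR}. For partial quotients the picture is
less clear. A real number whose partial quotients form an automatic sequence is
quadratic or transcendental \cite{Bu}. Over $\mathbb{F}_2$, the cubic series of
Baum and Sweet \cite{BS} has only finitely many distinct partial quotients, yet
their sequence is not automatic \cite{Mk}. For recent results in the case where
the letters are independent indeterminates, see \cite{HK}.

In 2020, Hu and Han \cite{HH} discovered that the Thue-Morse and period-doubling
sequences give continued fractions of degree $4$ in characteristic $2$. They
proved this by computer for finitely many choices of the letters.

Bugeaud and Han \cite{BH} settled the Thue-Morse case for all letters. They
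guessed the quartic equation, verified it by a long induction on the convergents
of index $4^k$, and excluded degree $3$ by Diophantine approximation. The
shortest proof of algebraicity that we know is due to Hu
\cite[Section 3.1, Example 1]{Hu2}. It iterates an identity for a product of
eight $2\times2$ matrices, checked by direct computation along with four scaling
rules, and passes to the limit. It bounds the degree by $4$, but does not give
the exact degree or the minimal polynomial.

The period-doubling case is easier. It was settled by Hu and Lasjaunias
\cite{HL} and generalized in \cite{La,Hu1,Hu2}. Although the two sequences are
well known to be related, the two continued fractions are treated by separate
arguments in these works. In this article we show that each is a M\"obius
transform of the other, for suitable letters, so that the easier case is the
only one to be proved.

\subsection{Preliminaries}
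Throughout, $K$ is an arbitrary field of characteristic $2$, and $K((1/z))$
carries the absolute value $|f|=2^{\deg f}$.

\subsubsection{Automatic sequences}
Let $a\ne b$ and $c\ne d$ be letters. The $(a,b)$-Thue-Morse sequence
$\mathbf t=abbabaab\cdots$ and the $(c,d)$-period-doubling sequence
$\mathbf p=cdcccdcd\cdots$ are fixed by the substitutions $a\mapsto ab$,
$b\mapsto ba$ and $c\mapsto cd$, $d\mapsto cc$, respectively. Thus $t_0=a$ and,
for all $n\ge0$,
\begin{align}
 t_{2n}&=t_n, & \{t_n,t_{2n+1}\}&=\{a,b\},\label{eq:t}\\
 p_{2n}&=c,   & \{p_n,p_{2n+1}\}&=\{c,d\}.\label{eq:p}
\end{align}
The classical relation between them is
\begin{equation}\label{eq:tp}
 p_n=c\iff t_n\ne t_{n+1}.
\end{equation}
It holds by induction: both sides are true for even $n$, and replacing $n$ by
$2n+1$ negates both sides.

\subsubsection{Continued fractions}
Let $\mathbf u=(u_n)_{n\ge0}$ be a sequence in $K[z]\setminus K$. The map
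$T_n(y)=1/(u_n+y)$ sends the disc $|y|<1$ into itself, and on this disc
\begin{equation}\label{eq:lip}
 |T_n(y)-T_n(y')|=|y-y'|/|u_n|^2\le |y-y'|/4.
\end{equation}
Hence the limit
\[
 \CF(\mathbf u):=\lim_{n\to\infty}T_0\circ\cdots\circ T_{n-1}(0)
 =\cfrac{1}{u_0+\cfrac{1}{u_1+\cfrac{1}{\ddots}}}
\]
exists. The \emph{tails} $f_n=\CF(u_n,u_{n+1},\ldots)$ satisfy
$f_n(u_n+f_{n+1})=1$ and $|f_n|=1/|u_n|<1$. In particular, two consecutive even
tails can be expressed through the odd tail between them:
\begin{equation}\label{eq:mid}
 f_{2n}=\frac1{u_{2n}+w},\qquad f_{2n+2}=u_{2n+1}+\frac1w,
 \qquad\text{where } w=f_{2n+1}.
\end{equation}
Our only tool is the following standard way of recognizing a continued fraction.

\begin{Lemma}\label{lem:rec}
Let $g_0,g_1,\ldots\in K((1/z))$ satisfy $|g_n|<1$ and $g_n(u_n+g_{n+1})=1$ for
all $n\ge0$. Then $g_0=\CF(\mathbf u)$.
\end{Lemma}
\begin{proof}
We have $g_0=T_0\circ\cdots\circ T_{n-1}(g_n)$. By \eqref{eq:lip}, this is within
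$4^{-n}$ of $T_0\circ\cdots\circ T_{n-1}(0)$.
\end{proof}

For distinct $c,d\in K[z]\setminus K$ we write
\[
 \pi(c,d):=\CF(\mathbf p),
\]
where $\mathbf p$ is the $(c,d)$-period-doubling sequence.

\subsubsection{Stieltjes continued fractions}
Put $x=1/z$, so that $K[[x]]\subset K((1/z))$. For a sequence $\mathbf u$ in
$K^\times$, let
\[
 \Stiel(x;\mathbf u):=\cfrac{u_0}{1+\cfrac{u_1x}{1+\cfrac{u_2x}{\ddots}}}
 \in K[[x]].
\]
The tails $S_n=\Stiel(x;u_n,u_{n+1},\ldots)$ satisfy $|S_n|=1$ and
$S_n=u_n/(1+xS_{n+1})$. The analogue of \eqref{eq:mid} is therefore
\begin{equation}\label{eq:smid}
 S_{2n}=\frac{u_{2n}z}{z+w},\qquad S_{2n+2}=z+\frac{u_{2n+1}z}{w},
 \qquad\text{where } w=S_{2n+1}.
\end{equation}

\subsection{The conjectures of Hu and Han}
We use the numbering of the May 2020 version of \cite{HH}. That paper makes
three conjectures of algebraicity, and its results are special cases of them.
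\begin{itemize}
\item Conjecture 1.1: the $(a,b)$-Thue-Morse continued fraction has degree $4$
 over $\mathbb F_2(z)$. It is proved there for $\deg a+\deg b\le7$.
\item Conjecture 1.2: the Thue-Morse Stieltjes continued fraction over
 $\mathbb F_{2^k}$ has a given quartic minimal polynomial. It is proved there
 for $k=2,3,4$.
\item Conjecture 1.3: the period-doubling continued fraction is algebraic over
 $\mathbb F_2(z)$. It is proved there for two pairs of letters.
\end{itemize}
A fourth conjecture, on transcendence, is not considered here.

\subsection{Main results}
We prove the three statements above for all letters and all $K$, with exact
degrees and minimal polynomials (Theorems \ref{th:tm}, \ref{th:st} and
\ref{th:pd}). Our contribution is the proof. It rests on two identities, which
we have not found in the literature. For the $(a,b)$-Thue-Morse sequence
$\mathbf t$, with letters in $K[z]\setminus K$ and in $K^\times$ respectively,
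they read
\begin{align}
 \frac{ab+a+b}{1+\CF(\mathbf t)}&=ab+a+1+\pi(ab+a+b,\,ab),\label{eq:id1}\\
 \Stiel(x;\mathbf t)&=a+r\,\pi\Bigl(\frac zr,\,\frac{z+a+b}{r}\Bigr),
 \qquad r^2=ab.\label{eq:id2}
\end{align}
Both are variants of the classical contraction of a continued fraction, in which
two steps are merged into one (see \cite{Wall}). Each is proved by displaying
two fractions that are inverse to one another. No matrices, convergents,
automata or guessed equations are needed.

Sections \ref{sec:tm} and \ref{sec:st} establish \eqref{eq:id1} and
\eqref{eq:id2}. They deduce the two Thue-Morse theorems from Theorem
\ref{th:pd}, which says that $\pi(c,d)$ has minimal polynomial
\begin{equation}\label{eq:Phi}
 \Phi_{c,d}(y)=y^4+cd\,y(y+c+d)+d(c+d)+1.
\end{equation}
Section \ref{sec:pd} proves that theorem by a third contraction, independently
of Sections \ref{sec:tm} and \ref{sec:st}. The recurrence
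$q_{n+1}=\varepsilon_nq_n^2$ used there comes from \cite{HL}. The series
$\sum1/q_n$ and the idea of splitting it by residue classes of $n$ are due to
Lasjaunias and Hu \cite{La,Hu1}, who obtain the series from continuants of
palindromes.

\section{Thue-Morse Continued Fraction}\label{sec:tm}

\subsection{Statement of the theorem}
The coefficients below were first given in \cite{BH}.

\begin{Theorem}\label{th:tm}
Let $a,b\in K[z]\setminus K$ be distinct, let $\mathbf t$ be the
$(a,b)$-Thue-Morse sequence, and put $s=a+b$ and $h=ab+a+b$. Then
$\CF(\mathbf t)$ is algebraic of degree $4$ over $K(z)$, with minimal polynomial
\[
 (ash^2+a^2b^4)\,y^4+absh^2\,(y^3+y)+a^2b^2h^2\,y^2+bsh^2+a^2b^4.
\]
\end{Theorem}

\subsection{Proof}
The polynomials $h$ and $ab$ are distinct and non-constant, so $\pi(h,ab)$ is
defined.

\begin{Lemma}\label{lem:tm}
Identity \eqref{eq:id1} holds.
\end{Lemma}
\begin{proof}
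By \eqref{eq:tp}, the $(h,ab)$-period-doubling sequence is
$p_n=ab+t_n+t_{n+1}$. Let $f_n$ be the tails of $\CF(\mathbf t)$, and define
\[
 g_n=ab+t_n+1+\frac{h}{1+f_{2n}}.
\]
Fix $n$ and put $\alpha=1+t_{2n}$, $\beta=1+t_{2n+1}$ and $w=f_{2n+1}$. By
\eqref{eq:t},
\[
 t_n+1=\alpha,\qquad ab+\alpha+h=\beta,\qquad h=\alpha\beta+1,
\]
and by \eqref{eq:mid},
\[
 \frac1{1+f_{2n}}=1+\frac1{\alpha+w},\qquad
 \frac1{1+f_{2n+2}}=\frac w{1+\beta w}.
\]
Therefore
\[
 g_n=\beta+\frac{h}{\alpha+w}=\frac{1+\beta w}{\alpha+w},\qquad
 p_n+g_{n+1}=\alpha+\frac{hw}{1+\beta w}=\frac{\alpha+w}{1+\beta w}.
\]
The product of these two fractions is $1$. Moreover $|g_n|<1$, because
$|\beta w|=1<|\alpha+w|$. Lemma \ref{lem:rec} gives $g_0=\pi(h,ab)$, which is
\eqref{eq:id1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tm}]
Put $\xi=\CF(\mathbf t)$ and $d=ab$. By Lemma \ref{lem:tm}, $\xi$ and $\pi(h,d)$
generate the same extension of $K(z)$. Hence $\xi$ has degree $4$, by Theorem
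\ref{th:pd}.

To find its equation, we substitute $\pi(h,d)=\eta+\kappa$ into \eqref{eq:Phi},
where $\eta=h/(1+\xi)$ and $\kappa=d+a+1$. Since $h+d=s$ and squaring is
additive, we get
\begin{equation}\label{eq:eta}
 \eta^4+hd\,\eta^2+hds\,\eta+A=0,\qquad A=\Phi_{h,d}(\kappa).
\end{equation}
Using $\kappa(\kappa+s)=(d+1+a)(d+1+b)=h(d+1)+1$ and $h^2=d^2+s^2$, we find
\[
 A=d^4+a^4+h^2d(d+1)+d^2=dh^2+s^2(d^2+a^2)=ash^2+a^2b^4.
\]
Multiplying \eqref{eq:eta} by $(1+\xi)^4$ gives
\begin{align*}
 0&=h^4+h^3d(1+\xi)^2+h^2ds(1+\xi)^3+A(1+\xi)^4\\
  &=A\xi^4+dsh^2(\xi^3+\xi)+d^2h^2\xi^2+(A+s^2h^2).
\end{align*}
As $A+s^2h^2=bsh^2+a^2b^4$, this is the stated polynomial. It is non-zero and
$\xi$ has degree $4$, so it is minimal.
\end{proof}

\begin{Example}
For $(a,b)=(z,z^2+z+1)$ we have $s=z^2+1$ and $h=z^3+z+1$. The minimal
polynomial is $\sum A_jy^j$, with
\begin{align*}
 A_0&=z^9+z^7+z^6+z^5+z^4+z+1,\\
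 A_1=A_3&=z^{11}+z^{10}+z^8+z^6+z^5+z^3+z^2+z,\\
 A_2&=z^{12}+z^{10}+z^2,\\
 A_4&=z^{10}+z^9+z^7+z^6+z^5+z^2+z.
\end{align*}
Exchanging $a$ and $b$ adds $s^4=z^8+1$ to $A_0$ and to $A_4$. This is Theorem
2.1 of \cite{HH}.
\end{Example}

\section{Thue-Morse Stieltjes Continued Fraction}\label{sec:st}

\subsection{Statement of the theorem}

\begin{Theorem}\label{th:st}
Let $a,b\in K^\times$ be distinct, let $\mathbf t$ be the $(a,b)$-Thue-Morse
sequence, and put $s=a+b$. Then $\Stiel(x;\mathbf t)$ is algebraic of degree $4$
over $K(x)$, with minimal polynomial
\[
 x^2y^4+(1+sx)(y^2+sy)+as^3x^2+ab.
\]
\end{Theorem}

After multiplication by the constant $b^4/(a^5s)$, this is the polynomial in
Conjecture 1.2 of \cite{HH}. The choice $K=\mathbb F_2(a)$, $b=1$ gives the
version in which $a$ is an indeterminate.

\subsection{Proof}
A polynomial that is irreducible after enlarging $K$ was irreducible before. We
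may thus assume that $ab=r^2$ with $r\in K$.

\begin{Lemma}\label{lem:st}
Identity \eqref{eq:id2} holds.
\end{Lemma}
\begin{proof}
By \eqref{eq:tp} and \eqref{eq:t}, the $(z/r,(z+s)/r)$-period-doubling sequence
is given by
\[
 rp_n=z+s+t_n+t_{n+1}=z+t_{2n+1}+t_{2n+2}.
\]
Let $S_n$ be the tails of $\Stiel(x;\mathbf t)$, and define
$g_n=(S_{2n}+t_{2n})/r$. With $w=S_{2n+1}$, the relations \eqref{eq:smid} give
\[
 g_n=\frac{t_{2n}}{r}\cdot\frac{w}{z+w},\qquad
 p_n+g_{n+1}=\frac{t_{2n+1}}{r}\cdot\frac{z+w}{w}.
\]
The product is $ab/r^2=1$, and $|g_n|<1$ because $|w|=1$. Lemma \ref{lem:rec}
gives $g_0=\pi(z/r,(z+s)/r)$, which is \eqref{eq:id2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:st}]
By Lemma \ref{lem:st} and Theorem \ref{th:pd}, the minimal polynomial of
$\Stiel(x;\mathbf t)$ over $K(z)=K(x)$ is
\begin{align*}
 r^4\,\Phi_{z/r,\,(z+s)/r}\Bigl(\frac{y+a}{r}\Bigr)
 &=(y+a)^4+z(z+s)(y+a)(y+b)+abs(z+s)+a^2b^2\\
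 &=y^4+z(z+s)(y^2+sy)+abz^2+as^3.
\end{align*}
It remains to multiply by $x^2$.
\end{proof}

\section{Period-doubling Continued Fractions}\label{sec:pd}

\subsection{Statement of the theorem}
The following result was first proved in \cite{HL}.

\begin{Theorem}\label{th:pd}
Let $c,d\in K[z]\setminus K$ be distinct. Then $\pi(c,d)$ is algebraic of degree
$4$ over $K(z)$, with minimal polynomial
\[
 \Phi_{c,d}(y)=y^4+cd\,y^2+cd(c+d)\,y+d(c+d)+1.
\]
\end{Theorem}

The pairs $(z^2,z)$ and $(z^3,z^2+z+1)$ give the two theorems in Section 4 of
\cite{HH}.

\subsection{Proof}
We need two lemmas. The first will yield the equation, and the second the
degree.

\begin{Lemma}\label{lem:pd}
For all distinct $c,d\in K[z]\setminus K$ we have $c\,\pi(c,d)=1+\pi(cd,c^2)$.
\end{Lemma}
\begin{proof}
Let $\mathbf p$ be the $(c,d)$-period-doubling sequence. By \eqref{eq:p},
$(cp_{2n+1})_{n\ge0}$ is the $(cd,c^2)$-period-doubling sequence. Let $f_n$ be
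the tails of $\CF(\mathbf p)$, and define $g_n=1+cf_{2n}$. With $w=f_{2n+1}$,
the relations \eqref{eq:mid} give
\[
 g_n=\frac{w}{c+w},\qquad cp_{2n+1}+g_{n+1}=\frac{c+w}{w}.
\]
As $|g_n|=|w|/|c|<1$, Lemma \ref{lem:rec} gives $g_0=\pi(cd,c^2)$.
\end{proof}

\begin{Lemma}\label{lem:irr}
If $m\in K[z]\setminus K$, then $y^4+my+1$ is irreducible over $K(z)$.
\end{Lemma}
\begin{proof}
Otherwise, by Gauss's lemma, it is a product of two monic polynomials of smaller
degree in $K[z][y]$. Their constant terms multiply to $1$, so they lie in
$K^\times$. A factor $y+\lambda$ would give $m=\lambda^3+\lambda^{-1}\in K$.
Since there is no term in $y^3$, two quadratic factors would have the form
$y^2+\mu y+\lambda$ and $y^2+\mu y+\lambda^{-1}$. Then
$\mu^2=\lambda+\lambda^{-1}$, so $\mu\in K$ and
$m=\mu(\lambda+\lambda^{-1})\in K$. Both cases contradict $m\notin K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pd}]
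Let $(\varepsilon_n)_{n\ge0}=(c,d,c,d,\ldots)$, and define
\[
 q_0=1,\qquad q_{n+1}=\varepsilon_nq_n^2,\qquad
 R_n=\pi(q_n\varepsilon_n,\,q_n\varepsilon_{n+1})/q_n.
\]
For the pair $(q_n\varepsilon_n,q_n\varepsilon_{n+1})$, Lemma \ref{lem:pd} reads
$q_{n+1}R_n=1+q_{n+1}R_{n+1}$. Since $|R_n|<1/|q_n|\to0$, the series
$\pi:=\pi(c,d)=R_0$ equals $\sum_{n\ge1}1/q_n$. Write
\[
 \pi=U+V,\qquad U=\frac1{q_1}+\frac1{q_3}+\cdots,\qquad
 V=\frac1{q_2}+\frac1{q_4}+\cdots.
\]
We square term by term and use $1/q_n^2=\varepsilon_n/q_{n+1}$ to obtain
\begin{equation}\label{eq:UV}
 U^2=dV,\qquad 1+V^2=cU.
\end{equation}
The sum of these relations is $\pi^2+1=cU+dV$. Hence
\begin{equation}\label{eq:inv}
 \pi^2+d\pi+1=(c+d)U,\qquad \pi^2+c\pi+1=(c+d)V.
\end{equation}
Now $U^2=dV$ becomes
\[
 (\pi^2+d\pi+1)^2=d(c+d)(\pi^2+c\pi+1),
\]
which is $\Phi_{c,d}(\pi)=0$.

Finally, \eqref{eq:UV} gives $V^4+c^2dV+1=0$, so $V$ has degree $4$ by Lemma
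\ref{lem:irr}. Since $c\ne d$, \eqref{eq:inv} shows that $V\in K(z,\pi)$.
Therefore $\pi$ has degree exactly $4$.
\end{proof}

\begin{Remark}
The proof shows that $K(z,\pi)=K(z,V)$. By Lemma \ref{lem:tm}, the quartic field
generated by the $(a,b)$-Thue-Morse continued fraction is thus defined by the
trinomial $y^4+ab(ab+a+b)^2\,y+1$.
\end{Remark}

\end{document}
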